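\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\tht}{\vartheta}
\newcommand{\sg}{{\mathsf g}}
\newcommand{\sh}{{\mathsf h}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aqp}{{\cal A}_{q,p}(\widehat{sl}(N)_c)}
\newcommand{\car}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\finproof}{\hfill\rule{5pt}{5pt}\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{center}
{\Large\bf A short derivation of the deformed ${\cal W}_N$ structures\\[2mm]
in elliptic $sl(N)$ algebras}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Avan, Frappat, Rossi and Sorba proved that the trace $t(z)$ of the quantum
current of $\Aqp$ is central at $c=-N$, that it closes an exchange algebra
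when $(-p^{1/2})^{NM}=q^{-c-N}$, and that both situations produce
$q$-deformed ${\cal W}_N$ Poisson brackets. We give a short, self-contained
proof of these results. For every $c$, the products $t(z)t(w)$ and $t(w)t(z)$
are traces of a single operator against two numerical matrices. These matrices
are scalar on the surfaces above, and differ by a scalar to first order at
$c=-N$. The required properties of the $R$-matrix are derived from its
definition by Liouville's theorem and one sum of residues.
\end{abstract}

\section{Introduction}

The elliptic algebra of vertex type was defined for $N=2$ in \cite{FIJKMY} and
for all $N$ in \cite{JKOS,AFRS}, using Belavin's $R$-matrix \cite{Bel}. For
quantum affine algebras, Reshetikhin and Semenov-Tian-Shansky \cite{RSTS} had
shown that a trace of the current $L^+(L^-)^{-1}$ is central at the critical
level. The Poisson algebra on this center is the $q$-deformed ${\cal W}_N$
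algebra of \cite{FR}.

Avan, Frappat, Rossi and Sorba \cite{AFRS} carried this construction over to
$\Aqp$. Their main result is the chain of Theorems 2--7 of that paper. It gives
the center at $c=-N$ with its Poisson bracket, the exchange algebras on a family
of surfaces in the space of parameters, and the classical limits of these
algebras. It was later extended to further surfaces and to higher spins
\cite{AFRSU,AFR17,AFR19}. Central elements at generic level are studied in
\cite{FIR,HLZ}.

The shortest earlier proofs known to us are those of Avan, Frappat and Ragoucy:
\cite[Sect.~5.1]{AFR17} for the exchange relations and \cite[Sect.~5.1]{AFR19}
for the critical bracket. Both take as input the unitarity, crossing symmetry
and quasi-periodicity of the normalized $R$-matrix. For these, \cite{AFRS}
refers to two theta function identities of Richey and Tracy \cite{RT} and to
direct calculations that are not displayed. The bracket is then obtained by
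reordering $t(z)t(w)$ with partial transpositions. This leaves a tensor built
from four $R$-matrices, whose derivative in $c$ is shown to vanish by
differentiating the crossing relation.

We simplify this in two places. First, both orderings of $t(z)$ and $t(w)$ are
written as traces against the same operator (Proposition \ref{prop2}). The
critical bracket and the exchange algebra are read off from this, with no
reordering tensor and no derivative of the $R$-matrix. Second, the normalization
of the $R$-matrix is collected into one ratio of elliptic gamma functions, and
crossing symmetry is proved directly as a trace formula. No transposition occurs
anywhere, and only classical facts on elliptic functions are quoted.

Several ingredients are not new. The elimination of $R^*$ in Proposition
\ref{prop1} is the mechanism of \cite{RSTS,AFR17}, and we claim no gain in that
step. The equality of the two expressions for $\Omega$ in its sequel is the
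reflection equation of \cite{RSTS,AFRSU}. The identities of Theorem \ref{thm1}
are equivalent to known ones \cite{RT,AFRS}. Writing Belavin's matrix with
Kronecker functions and comparing residues is a standard technique, see
\cite{LOZ}.

\medskip

Sect.~\ref{sect2} contains the definitions and everything we need about the
$R$-matrix. Sect.~\ref{sect3} treats the critical level, Sect.~\ref{sect4} the
exchange algebras and Sect.~\ref{sect5} their classical limits. Theorems 2--7
carry the same numbers as in \cite{AFRS}. The special functions are listed in
Appendix A.

\section{Notations and basic definitions}\label{sect2}

\subsection{The elliptic $R$-matrix}

Let $N\ge2$, $\omega=e^{2i\pi/N}$ and
\[
x=e^{i\pi\xi},\quad q=e^{i\pi\zeta},\quad p=e^{2i\pi\tau},\quad Q=q^{2N},\quad
s=-p^{1/2}=e^{i\pi(\tau+1)},\qquad |p|,|q|<1 .
\]
For $N>2$ the $R$-matrix is multivalued in $x$, so multiplicative variables are
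always understood together with their logarithms.

Let $\sg_{ij}=\omega^i\delta_{ij}$ and $\sh_{ij}=\delta_{i+1,j}$, with indices
modulo $N$. For $\alpha\in\ZZ_N^2$ put
\[
J_\alpha=\sg^{1/2}\,\sg^{\alpha_2}\sh^{\alpha_1}\,\sg^{-1/2},\qquad
G=\sg^{1/2}\,\sh\,\sg^{1/2}=\omega J_{(1,1)} .
\]
The $J_\alpha$ form a basis of the $N\times N$ matrices, and
$J_\alpha J_\beta$ is proportional to $J_{\alpha+\beta}$. With $P$ the
permutation matrix,
\begin{equation}\label{heis}
J_\lambda^{-1}J_\alpha J_\lambda=\omega^{\alpha_1\lambda_2-\alpha_2\lambda_1}J_\alpha,
\qquad \Tr J_\alpha=N\delta_{\alpha,0},\qquad
\sum_\alpha J_\alpha\otimes J_\alpha^{-1}=NP .
\end{equation}
We write $R$ for the matrix called $\widehat R$ in \cite{AFRS}. With its gauge
transformation and scalar factors multiplied out, and with $y=x^2$, it is
\begin{equation}\label{defR}
R(x)=\frac{q^{\frac1N-1}}{\kappa(y)}\,\frac{\theta_Q(q^2/y)}{\theta_Q(y)}\,
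\frac{\tht(\zeta)}{\tht(\xi+\zeta)}\sum_{\alpha\in\ZZ_N^2}
\frac{\tht\car{1/2+\alpha_1/N}{1/2+\alpha_2/N}(\xi+\zeta/N)}
{N\,\tht\car{1/2+\alpha_1/N}{1/2+\alpha_2/N}(\zeta/N)}\;
J_\alpha\otimes J_\alpha^{-1}.
\end{equation}
The eight infinite products that define $\kappa$ in \cite{AFRS} pair into four
elliptic gamma functions:
\[
\frac1{\kappa(y)}=
\frac{(Q/y,\;q^2y,\;p/y,\;pQq^{-2}y\,;p,Q)_\infty}
{(Qy,\;q^2/y,\;py,\;pQq^{-2}/y\,;p,Q)_\infty}
=\frac{\Gamma(py)\,\Gamma(Qy)\,\Gamma(q^2/y)}{\Gamma(q^2y)} .
\]
For a function $F$ we set
\[
DF(y)=\frac{F(y)^2}{F(q^2y)F(q^{-2}y)} .
\]
The operation $D$ is multiplicative and sends monomials to $1$. All structure
functions will be built from
\begin{equation}\label{defU}
U(x)=q^{-2/N}D\theta_Q(x^2)
=q^{2-2/N}\,\frac{\theta_Q(x^2)\,\theta_Q(x^{-2})}
{\theta_Q(q^2x^2)\,\theta_Q(q^2x^{-2})} .
\end{equation}
This function does not involve $p$. By (\ref{A1}) it satisfies
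$U(q^Nx)=U(-x)=U(x)$.

\subsection{Two properties of the $R$-matrix}

\begin{thm}\label{thm1}
The matrix $R(x)$ is invertible for generic $x$ and obeys
\begin{equation}\label{shift}
R(sx)=U(x)\,G_1^{-1}R(x)\,G_1=U(x)\,G_2\,R(x)\,G_2^{-1}.
\end{equation}
For every $N\times N$ matrix $X$ with entries in a $\CC$-algebra,
\begin{equation}\label{trace}
\Tr_2\big(R(q^Nx)^{-1}\,X_2\,R(x)\big)=(\Tr X)\,\II .
\end{equation}
\end{thm}

\pf We assume $\zeta\notin\ZZ+\tau\ZZ$. The other values follow by continuity,
because the matrix $K^{-1}r$ below is entire in $\zeta$.

\smallskip\noindent{\em a) Normal form.}
Let $\phi$ be the Kronecker function. Put $K=\tht'(0)/\tht(\zeta)$,
$\varpi_\alpha=(\alpha_1\tau+\alpha_2)/N$, $\eta_\alpha=\zeta/N+\varpi_\alpha$ and
\[
\phi_\alpha(\xi)=e^{2i\pi\alpha_1\xi/N}\phi(\xi,\eta_\alpha),\qquad
r(\xi)=\frac1N\sum_\alpha\phi_\alpha(\xi)\,J_\alpha\otimes J_\alpha^{-1}.
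\]
By (\ref{A3}), the sum in (\ref{defR}) is $\tht(\xi)r(\xi)/\tht'(0)$, and
$\tht(\xi)/\tht(\xi+\zeta)=q\,\theta_p(y)/\theta_p(q^2y)$. By (\ref{A2}), the
theta functions are absorbed into the gamma functions:
\[
\theta_Q(q^2/y)\Gamma(q^2/y)=\frac1{\Gamma(Qq^{-2}y)},\qquad
\frac{\theta_p(y)\Gamma(py)}{\theta_Q(y)}=\Gamma(Qy),\qquad
\theta_p(q^2y)\Gamma(q^2y)=\Gamma(Qq^2y).
\]
Therefore
\begin{equation}\label{normal}
R(x)=q^{1/N}K^{-1}\rho(y)\,r(\xi),\qquad \rho(y)=(D\Gamma)(Qy).
\end{equation}
Applying $D$ to (\ref{A2}) gives
\begin{equation}\label{rho}
\rho(py)=D\theta_Q(y)\,\rho(y),\qquad \rho(Qy)=(D\theta_p)(Qy)\,\rho(y).
\end{equation}

\smallskip\noindent{\em b) Shifts.}
For integers $\lambda_1,\lambda_2$, the shift $\xi\to\xi+\lambda_1\tau+\lambda_2$
multiplies $\phi_\alpha$ by
$q^{-2\lambda_1/N}\omega^{\alpha_1\lambda_2-\alpha_2\lambda_1}$, by (\ref{A4}).
So (\ref{heis}) shows that $r$ commutes with $J_\lambda\otimes J_\lambda$ and that
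\begin{equation}\label{rshift}
r(\xi+\lambda_1\tau+\lambda_2)
=q^{-2\lambda_1/N}\,(J_\lambda^{-1}\otimes\II)\,r(\xi)\,(J_\lambda\otimes\II).
\end{equation}
The case $\lambda=(1,1)$ and (\ref{rho}) give (\ref{shift}).

\smallskip\noindent{\em c) The inverse.}
Near $\xi=0$ we have $r(\xi)P=\xi^{-1}\II+O(1)$. In the product
$r(\xi)P\,r(-\xi)P$ the simple poles cancel, so
$E(\xi)=r_{12}(\xi)r_{21}(-\xi)+\wp(\xi)\II$ is regular at $0$. Lattice shifts
conjugate $E$ by $J_\lambda\otimes\II$. Hence $E$ is entire with periods $N$ and
$N\tau$, and is therefore constant. It commutes with all $J_\lambda\otimes\II$
and $J_\lambda\otimes J_\lambda$, so it is scalar. Taking the normalized trace
and using (\ref{A5}),
\begin{equation}\label{unit}
r_{12}(\xi)\,r_{21}(-\xi)=\frac1{N^2}\sum_\alpha\big(\wp(\eta_\alpha)-\wp(\xi)\big)
=\wp(\zeta)-\wp(\xi)=\frac{K^2}{D\theta_p(y)} .
\end{equation}
With (\ref{normal}) and (\ref{rho}) this yields
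\begin{equation}\label{reduce}
R(q^Nx)^{-1}X_2\,R(x)=K^{-2}\,r_{21}(u)\,X_2\,r_{12}(\xi),\qquad u=-\xi-N\zeta .
\end{equation}

\smallskip\noindent{\em d) The trace.}
By linearity we may take $X=J_\beta$. The matrix $J_\alpha J_\beta J_\gamma^{-1}$
is traceless unless $\gamma=\alpha+\beta$. In that case
$\Tr(J_\alpha J_\beta J_\gamma^{-1})\,J_\alpha^{-1}J_\gamma=NJ_\beta$. Hence
\[
\Tr_2\big(r_{21}(u)X_2\,r_{12}(\xi)\big)=C_\beta J_\beta,\qquad
C_\beta=\frac1N\sum_\alpha\phi_\alpha(u)\,\phi_{\alpha+\beta}(\xi),
\]
and we must show that $C_\beta=NK^2\delta_{\beta,0}$. The function
\[
H(\eta)=\phi(u,\eta)\;\phi(\xi,\eta+\varpi_\beta)\;\phi(\zeta,N\eta-\zeta)
\]
has periods $1$ and $\tau$, because $u+\xi+N\zeta=0$. Its last factor has simple
poles at the $N^2$ points $\eta_\alpha$, with residues
$e^{-2i\pi\alpha_1\zeta}/N$. The residues of $H$ at these points thus add up to
$e^{-2i\pi\beta_1\xi/N}C_\beta$.

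The last factor also equals $K\tht(N\eta)/\tht(N\eta-\zeta)$. It vanishes at $0$
and at $-\varpi_\beta$, where the first two factors have their poles. If
$\beta\ne0$ these poles are distinct and simple, so $H$ has no further pole. If
$\beta=0$ they merge, and $H(\eta)\sim\eta^{-2}(-NK^2\eta)$ has residue $-NK^2$
at $0$. The residues of an elliptic function sum to zero, which proves the
claim. \finproof

\subsection{The elliptic algebra}

Let $R^*$ be the matrix $R$ with $p$ replaced by $p^*=pq^{-2c}$, where
$|p^*|<1$. It obeys (\ref{shift}) with $s^*=sq^{-c}$ in place of $s$ and with the
same function $U$. The algebra $\Aqp$ is generated by the entries of a matrix
$L(z)$ subject to
\begin{equation}\label{RLL}
R(w/z)\,L_1(w)\,L_2(z)=L_2(z)\,L_1(w)\,R^*(w/z)
\end{equation}
and to a condition on the quantum determinant, which we shall not need. We follow
the conventions of \cite{AFRS,AFRSU}: $L(z)$ is invertible, and (\ref{RLL}) and
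its consequences are identities for generic values of the spectral parameters.
Define
\[
A(z)=L(q^cz),\qquad B(z)=G\,L(sz)\,G^{-1},\qquad T(z)=A(z)B(z)^{-1},\qquad
t(z)=\Tr T(z).
\]
In the notation of \cite{AFRS}, $A(z)=L^+(q^{c/2}z)$ and $B(z)=L^-(z)$. From now
on $x=w/z$.

\section{The center at the critical level}\label{sect3}

\subsection{Central elements}

\begin{prop}\label{prop1}
For every $c$,
\begin{equation}\label{conj}
L_1(w)\,T_2(z)\,L_1(w)^{-1}=R(q^{-c}x)^{-1}\,T_2(z)\,R(x).
\end{equation}
\end{prop}

\pf We have
\begin{align*}
R(q^{-c}x)\,L_1(w)\,A_2(z)&=A_2(z)\,L_1(w)\,R^*(q^{-c}x),\\
R(x)\,L_1(w)\,B_2(z)&=B_2(z)\,L_1(w)\,R^*(q^{-c}x).
\end{align*}
The first line is (\ref{RLL}) at $(w,q^cz)$. The second is (\ref{RLL}) at
$(w,sz)$, conjugated by $G_2$ and multiplied by $U(x/s)$; here (\ref{shift}) is
used for both $R$ and $R^*$. Multiply the first line on the right by the inverse
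of the second. \finproof

\begin{thm}\label{thm2}
For $c=-N$ the operator $t(z)$ is central in $\Aqp$.
\end{thm}

\pf Apply $\Tr_2$ to (\ref{conj}). By (\ref{trace}) the result is
$L(w)\,t(z)\,L(w)^{-1}=t(z)\,\II$. \finproof

\subsection{The two orderings of $t(z)$ and $t(w)$}

Introduce a number, a numerical matrix and an operator:
\[
\mu=q^{c+N},\qquad \Phi(x)=R(\mu x)^{-1}R(x),\qquad
\Omega=A_1(w)\,T_2(z)\,B_1(w)^{-1}.
\]

\begin{prop}\label{prop2}
For every $c$,
\begin{equation}\label{two}
t(z)\,t(w)=\Tr_{12}\big(\Phi(x)\,\Omega\big),\qquad
t(w)\,t(z)=\frac{U(x/\mu)}{U(x)}\,\Tr_{12}\big(\Phi(x/\mu)\,\Omega\big).
\end{equation}
\end{prop}

\pf Write $\Omega$ as $(A_1T_2A_1^{-1})\,T_1$ and as $T_1\,(B_1T_2B_1^{-1})$.
The first conjugation is (\ref{conj}) at $q^cw$. The second is (\ref{conj}) at
$sw$, conjugated by $G_1$. Using (\ref{shift}) in the second case, we obtain
\begin{align}
\Omega&=R(x)^{-1}\,T_2(z)\,R(q^cx)\,T_1(w),\label{om1}\\
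\Omega&=\frac{U(x)}{U(x/\mu)}\;T_1(w)\,R(q^{-c}x)^{-1}\,T_2(z)\,R(x).\label{om2}
\end{align}
Multiply (\ref{om1}) on the left by $\Phi(x)$, and (\ref{om2}) on the right by
$\Phi(x/\mu)=R(x)^{-1}R(x/\mu)$. In both cases $T_2(z)$ now stands between two
$R$-matrices as in (\ref{trace}), so $\Tr_2$ turns it into $t(z)$. Then $\Tr_1$
turns $T_1(w)$ into $t(w)$. Numerical matrices may be moved cyclically under
$\Tr_{12}$, and (\ref{two}) follows. \finproof

\subsection{Poisson structure on the center}

The bracket on the center is the coefficient of $c+N$ in the commutator, at
fixed $p$ and $q$. As in \cite{AFRS}, this means that the commutator is written
as a combination of products of entries of $T(w)$ and $T(z)$ whose numerical
coefficients vanish at $c=-N$, and these coefficients are differentiated. By
(\ref{om2}), the entries of $\Omega$ are combinations of such products, with
coefficients analytic in $c$.

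\begin{thm}\label{thm3}
At $c=-N$ one has $\{t(z),t(w)\}=f(w/z)\,t(z)\,t(w)$, where
\begin{equation}\label{deff}
f(x)=\ln q\;x\frac{d}{dx}\ln U(x).
\end{equation}
\end{thm}

\pf Put $\varepsilon=c+N$. Since $\Phi(x)=\II+O(\varepsilon)$ analytically in
$x$, we have $\Phi(x/\mu)=\Phi(x)+O(\varepsilon^2)$. Also
$U(x/\mu)/U(x)=1-\varepsilon f(x)+O(\varepsilon^2)$. Subtracting the two
identities (\ref{two}) gives
\[
t(z)\,t(w)-t(w)\,t(z)
=\Tr_{12}\Big(\big(\varepsilon f(x)\,\II+O(\varepsilon^2)\big)\,\Omega\Big).
\]
At $\varepsilon=0$, the first identity (\ref{two}) reads
$\Tr_{12}\Omega=t(z)\,t(w)$. \finproof

The product formula for $\theta_Q$ turns (\ref{deff}) into
\[
f(x)=-2\ln q\sum_{\ell\in\ZZ}a(q^{2N\ell}x^2),\qquad
a(y)=\frac{2y}{1-y}-\frac{q^2y}{1-q^2y}-\frac{q^{-2}y}{1-q^{-2}y}.
\]
Rewriting the terms $\ell<0$ with $a(1/y)=-a(y)$ gives the series printed in
\cite{AFRS}.

\subsection{Higher spin generators}

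The link with \cite{FR} is made through the products
$t^{(i)}(z)=\prod_u t(q^uz)$, where $u$ runs from $-(i-1)/2$ to $(i-1)/2$ in
unit steps. Their brackets, computed in Appendix B of \cite{AFRS}, also follow
quickly from (\ref{deff}). Write $[n]=(q^n-q^{-n})/(q-q^{-1})$.

\begin{prop}\label{prop3}
For $1\le i\le j\le N-1$ one has
$\{t^{(i)}(z),t^{(j)}(w)\}=f_{ij}(x)\,t^{(i)}(z)\,t^{(j)}(w)$, and the Laurent
expansion of $f_{ij}$ at $|x|=1$ is
\[
f_{ij}(x)=2\ln q\,(q-q^{-1})\sum_{k\ne0}\frac{[(N-j)k]\,[ik]}{[Nk]}\,x^{2k}.
\]
For $i=j$ this is the mean of the expansions on the two sides of the circle.
\end{prop}

\pf The Leibniz rule gives
$f_{ij}(x)=\ln q\;x\frac d{dx}\ln\prod_{u,v}U(q^{v-u}x)$. With $y=x^2$, the
product telescopes to a constant times
\[
\frac{\theta_Q(q^{j-i}y)\,\theta_Q(q^{i-j}y)}{\theta_Q(q^{i+j}y)\,\theta_Q(q^{-i-j}y)}
=\mbox{const}\cdot
\frac{\theta_Q(q^{j-i}y)\,\theta_Q(q^{2N+i-j}y)}
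{\theta_Q(q^{i+j}y)\,\theta_Q(q^{2N-i-j}y)} .
\]
For $|Q|<|y|<1$ one has
$y\frac d{dy}\ln\theta_Q(y)=-\sum_{k\ne0}y^k/(1-Q^k)$. Apply this to the four
factors on the right and add the results. When $i=j$, the two factors of the
numerator supply the expansions on the two sides of the circle. \finproof

\section{Quadratic algebras}\label{sect4}

For $M\in\ZZ$ let $\Sigma_{N,M}$ be the surface $s^{NM}=q^{-c-N}$, that is,
$\mu=s^{-NM}$. We use the convention
$\prod_{k=m}^{n}a_k=\prod_{k=n+1}^{m-1}a_k^{-1}$ for $n<m$. Since $G^N$ is
scalar, iterating (\ref{shift}) gives
\begin{equation}\label{defF}
R(s^{NM}x)=F(M,x)\,R(x),\qquad F(M,x)=\prod_{k=0}^{NM-1}U(s^kx).
\end{equation}

\begin{thm}\label{thm4}
On $\Sigma_{N,M}$ one has $t(z)\,L(w)=F(M,w/z)\,L(w)\,t(z)$.
\end{thm}

\pf Here $R(q^{-c}x)=R(s^{NM}q^Nx)=F(M,x)\,R(q^Nx)$. Apply $\Tr_2$ to
(\ref{conj}) and use (\ref{trace}). \finproof

\begin{thm}\label{thm5}
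On $\Sigma_{N,M}$ one has $t(z)\,t(w)={\cal Y}(w/z)\,t(w)\,t(z)$, where
\begin{equation}\label{defY}
{\cal Y}(x)=\prod_{k=1}^{S}\frac{U(s^{-k}x)}{U(s^kx)},\qquad
S=\begin{cases}NM&\mbox{if }M\ge0,\\ N|M|-1&\mbox{if }M<0.\end{cases}
\end{equation}
\end{thm}

\pf By (\ref{defF}), $\Phi(x)$ is the scalar $F(M,s^{-NM}x)$. So (\ref{two})
becomes
\[
t(z)\,t(w)=\prod_{k=1}^{NM}U(s^{-k}x)\;\Tr_{12}\Omega,\qquad
t(w)\,t(z)=\prod_{k=1}^{NM}U(s^{k}x)\;\Tr_{12}\Omega .
\]
The ratio of the two scalar factors is (\ref{defY}), for either sign of $M$.
\finproof

Substituting (\ref{defU}) into (\ref{defF}) and (\ref{defY}) gives the theta
function products of \cite{AFRS}.

\medskip

\noindent{\bf Remark:} The equation of $\Sigma_{N,M}$ is read with logarithms, as
$(c+N)\zeta+NM(\tau+1)=0$. The proof in \cite{AFRS} needs this reading too, since
it identifies $R(q^{-c-N}x)$ with $R(s^{NM}x)$. By (\ref{rshift}), the right-hand
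side $0$ may be replaced by any multiple of $N$. If it is replaced by an
arbitrary integer $n$, multiplying (\ref{conj}) on the left by $\sg_2^n$ proves
Theorem \ref{thm4} for the twisted trace $\Tr(\sg^nT(z))$. Such traces were
considered in \cite{AFRSU,AFR17}.

\section{Poisson structures on commuting subalgebras}\label{sect5}

Both statements of this section are computations with the scalar function
(\ref{defY}). That function makes sense for every $p\ne0$, so the integer $h$
below may have either sign.

\begin{thm}\label{thm6}
If $p=q^{Nh}$ with $h\in\ZZ\setminus\{0\}$, then ${\cal Y}=1$. At such points of
$\Sigma_{N,M}$ the operators $t(z)$ commute with one another.
\end{thm}

\pf We have $s^kx=q^{Nhk}s^{-k}x$, and $U$ is $q^N$-periodic. \finproof

\begin{thm}\label{thm7}
On $\Sigma_{N,M}$, set $p^{1-\beta}=q^{Nh}$ with $h\in\ZZ\setminus\{0\}$. Then
\[
\lim_{\beta\to0}\frac1\beta\big(t(z)\,t(w)-t(w)\,t(z)\big)=f_h(w/z)\,t(z)\,t(w),
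\]
where, with $n_0=\lfloor\frac{NM}2\rfloor\big(\lfloor\frac{NM}2\rfloor+1\big)$
and $n_1=\lfloor\frac{NM+1}2\rfloor^2$,
\[
f_h(x)=\begin{cases}
-Nh\,\big(n_0\,f(x)+n_1\,f(q^{N/2}x)\big)&\mbox{for $h$ odd},\\[1mm]
-\frac12N^2M(NM+1)\,h\,f(x)&\mbox{for $h$ even}.
\end{cases}
\]
\end{thm}

\pf By Theorems \ref{thm5} and \ref{thm6}, $f_h$ is the derivative of
$\ln{\cal Y}$ at $\beta=0$. We have $U(s^{\pm k}x)=U(p^{\pm k/2}x)$ and
$\ln p=Nh\ln q/(1-\beta)$. Since $f$ is $q^N$-periodic, (\ref{deff}) gives
\[
f_h(x)=-Nh\sum_{k=1}^{S}k\,f(q^{Nhk/2}x).
\]
In this sum, $f(q^{Nhk/2}x)$ equals $f(x)$ for $hk$ even and $f(q^{N/2}x)$ for
$hk$ odd. The even integers in $[1,S]$ add up to $n_0$ and the odd ones to $n_1$.
This holds for both signs of $M$, because $n_0$ and $n_1$ are unchanged under
$NM\to-NM-1$. Finally $n_0+n_1=NM(NM+1)/2$. \finproof

\section{Conclusions}

Theorems 2--7 of \cite{AFRS} follow from the two properties (\ref{shift}) and
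(\ref{trace}) of the $R$-matrix. The Yang--Baxter equation and the quantum
determinant play no part, so the results hold in
${\cal A}_{q,p}(\widehat{gl}(N)_c)$ as well. The critical bracket and the
quantum exchange relation are two readings of the same identities (\ref{two}).
The remaining mode formulae of \cite{AFRS} come from expanding the scalar
structure functions in various annuli, and we have not repeated them.

\appendix
\section*{Appendix A: Special functions}
\setcounter{section}{1}
\setcounter{equation}{0}

We write $(y;a)_\infty=\prod_{n\ge0}(1-ya^n)$ and
$(y;p,Q)_\infty=\prod_{m,n\ge0}(1-yp^mQ^n)$. Several arguments before the
semicolon denote a product. The function $\theta_a(y)=(y,a/y;a)_\infty$ is the
$\Theta_a(y)$ of \cite{AFRS} up to a constant, which cancels in all our ratios.
It satisfies
\begin{equation}\label{A1}
\theta_a(ay)=\theta_a(1/y)=-y^{-1}\theta_a(y).
\end{equation}
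The elliptic gamma function \cite{Rui} is
$\Gamma(y)=(pQ/y;p,Q)_\infty/(y;p,Q)_\infty$. Directly from the products,
\begin{equation}\label{A2}
\Gamma(py)=\theta_Q(y)\Gamma(y),\qquad \Gamma(Qy)=\theta_p(y)\Gamma(y),\qquad
\Gamma(y)\Gamma(pQ/y)=1 .
\end{equation}
Theta functions with characteristics are
\[
\tht\car ab(\xi)=\sum_{m\in\ZZ}e^{i\pi(m+a)^2\tau+2i\pi(m+a)(\xi+b)} .
\]
The function $\tht=\tht\car{1/2}{1/2}$ is odd, with simple zeros on
$\ZZ+\tau\ZZ$. Up to factors independent of $\xi$,
\begin{equation}\label{A3}
\tht(\xi)\propto x^{-1}\theta_p(x^2),\qquad
\tht\car{1/2+a}{1/2+b}(\xi)\propto e^{2i\pi a\xi}\,\tht(\xi+a\tau+b).
\end{equation}
The Kronecker function $\phi(u,v)=\tht'(0)\tht(u+v)/(\tht(u)\tht(v))$ is
symmetric in $u$ and $v$. It has a simple pole of residue $1$ at $v=0$, and
\begin{equation}\label{A4}
\phi(u,v+1)=\phi(u,v),\qquad \phi(u,v+\tau)=e^{-2i\pi u}\phi(u,v).
\end{equation}
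The Weierstrass function of the lattice $\ZZ+\tau\ZZ$ obeys the classical
addition and multiplication formulae \cite[\S23.10]{DLMF}
\begin{equation}\label{A5}
\phi(u,v)\,\phi(u,-v)=\wp(u)-\wp(v),\qquad
\sum_{\alpha\in\ZZ_N^2}\wp\Big(v+\frac{\alpha_1\tau+\alpha_2}N\Big)=N^2\wp(Nv).
\end{equation}

\end{document}
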